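\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{Outerplanar Drawings with One Bend and Few Slopes: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Knauer and Walczak proved that any $\max\{\lceil\frac{\Delta}{2}\rceil,2\}$ slopes suffice for an outerplanar drawing, with at most one bend per edge, of an outerplanar graph of maximum degree $\Delta$.
We give a short self-contained proof of this theorem.
Its core is a single recursive step, which places one vertex in a rectangle and leaves two smaller rectangles to be filled.
The step is the same for every set of at least two slopes.
\end{abstract}

\section{Introduction}

In a \emph{one-bend drawing} of a graph, the vertices are distinct points of the plane, and every edge is a path of one or two segments that joins its end-vertices and avoids all other vertices and the bends of all other edges.
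The drawing is \emph{planar} if edges meet only at common end-vertices, and \emph{outerplanar} if, in addition, all vertices lie on the boundary of the outer face.
Two segments have the same \emph{slope} if they are parallel.
A slope offers only two ways of leaving a vertex, so a graph of maximum degree $\Delta$ cannot be drawn with fewer than $\lceil\frac{\Delta}{2}\rceil$ slopes.

\subsection{Results}

Knauer and Walczak~\cite{KW} showed that outerplanar graphs with $\Delta\geq 3$ have outerplanar one-bend drawings attaining this bound, whichever slopes are prescribed.
We give a new proof of their result in its full generality (Theorem~\ref{thm:main}).

The proof in~\cite{KW} decomposes the graph into so-called bubbles, using two structural lemmas from~\cite{KMW}.
Each step lays out a whole path, in one of four ways, and equips its edges with leading directions and target quadrilaterals.
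Drawings with two slopes need a further collection of layouts, which are given in a figure.
Our recursion places one vertex at a time and has one layout.
Its two main directions stay fixed throughout a block, and two slopes need no separate treatment.
The blocks are then attached to one another by shrinking.
We use only two textbook properties of outerplanar graphs: each has a vertex of degree at most $2$, and each $2$-connected one has a Hamiltonian cycle with no two interleaving chords.

Two ideas are retained from~\cite{KW}.
One is to bend an edge close to one of its ends and let it continue in one of two consecutive directions.
The other is to draw the part hanging from a cut vertex in a cone and shrink it.
In particular, our layout of the root in Lemma~\ref{lem:block} extends the layout used there for a root of degree $2$.

\subsection{Related Results: Slope Number}

For outerplanar drawings without bends, Knauer, Micek and Walczak~\cite{KMW} established the tight bound of $\Delta-1$ slopes when $\Delta\geq 4$.
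For planar one-bend drawings of planar graphs, Keszegh, Pach and P\'alv\"olgyi~\cite{KPP} used $2\Delta$ slopes.
Angelini, Bekos, Liotta and Montecchiani~\cite{ABLM} showed that any $\Delta-1$ slopes suffice when $\Delta\geq 4$.
Bekos, Katsanou, Kindermann and Pavlidi~\cite{BKKP} recently achieved polynomial area at the price of more slopes.

Apart from~\cite{KW}, the work closest to ours is that of Di Giacomo, Liotta and Montecchiani~\cite{DLM}.
They obtained planar one-bend drawings with $\lceil\frac{\Delta}{2}\rceil$ equally spaced slopes for two classes of $2$-connected series-parallel graphs, and with one more slope when cut vertices are allowed.
They too work recursively in rectangles, with the two poles of a subgraph on opposite sides, and they open up a $2$-connected graph at a vertex of degree $2$.

\subsection{Related Results: Orthogonal Drawings}

With the horizontal and the vertical slope, Theorem~\ref{thm:main} yields outerplanar orthogonal one-bend drawings for $\Delta\leq 4$.
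Biedl and Kant~\cite{BK} showed that two bends per edge suffice for planar orthogonal drawings of connected planar graphs with $\Delta\leq 4$ other than the octahedron.
Their method, extended to more slopes in~\cite{KPP}, treats the blocks separately and orders each block so that every vertex but the first and the last has both an earlier and a later neighbor.
We use this idea as well, taking the order from the Hamiltonian cycle.

\section{Outerplanar Graphs}

This section proves the following theorem.
The bound in the abstract is the case $s=\max\{\lceil\frac{\Delta}{2}\rceil,2\}$.

\begin{theorem}[Knauer and Walczak~\cite{KW}]\label{thm:main}
Let\/ $S$ be any set of\/ $s\geq 2$ slopes.
If\/ $G$ is an outerplanar graph of maximum degree at most\/ $2s$, then\/ $G$ has an outerplanar one-bend drawing with all slopes in\/ $S$.
\end{theorem}

We first draw a path with non-interleaving chords in a rectangle (Lemma~\ref{lem:chain}), then close it up into a $2$-connected graph (Lemma~\ref{lem:block}), and finally put the blocks of $G$ together.
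From now on, a \emph{drawing} is a planar one-bend drawing with slopes in $S$.

The slopes in $S$ give $2s$ directions.
A \emph{frame} is a numbering $d_1,\ldots,d_{2s}$ of these directions in clockwise order, starting anywhere.
Given a frame, we use affine coordinates in which
\[
d_1\text{ points left},\quad d_s\text{ up},\quad d_{s+1}\text{ right},\quad d_{2s}\text{ down}.
\]
This is possible because $s\geq 2$.
Then $d_2,\ldots,d_{s-1}$ point into the upper left quadrant, and $d_{s+2},\ldots,d_{2s-1}$ into the lower right one.
Words like ``vertical'', ``rectangle'' and ``circle'' refer to these coordinates.

A direction $d_i$ is \emph{free} at a vertex $w$ if no edge leaves $w$ in that direction.
The edges at $w$ divide a small neighborhood of $w$ into open angles (just one if $\deg w\leq 1$).
Such an angle is a \emph{gap} if it contains all directions free at $w$.
In particular, every angle is a gap when no direction is free.
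A drawing is \emph{good} if every vertex has a gap in the outer face.
Good drawings are outerplanar.

We certify goodness by auxiliary paths, which are not part of the drawing.
An \emph{antenna} of $w$ is a simple path that meets the drawing only at $w$ and consists of a segment leaving $w$ through a gap, followed by a segment or ray going up.
If $w$ has a free direction, we require the first segment to use one.

A \emph{chain} is a graph with a Hamiltonian path $v_0\ldots v_n$, where $n\geq 1$, that has no two edges $v_iv_j$ and $v_kv_\ell$ with $i<k<j<\ell$, and whose \emph{inner vertices} $v_1,\ldots,v_{n-1}$ have degree at most $2s$.
Its vertices are ordered along the path.
We will not draw the ends $u=v_0$ and $v=v_n$ or the edge $uv$, if present.
Instead, given an axis-parallel rectangle $R$, the other edges at $u$ and $v$ start at prescribed \emph{terminals}.
These are distinct points, none of them a corner of $R$, arranged as follows:
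\begin{itemize}
\item the terminals of the edges at $u$ lie on the left side of $R$, from top to bottom in the order of their inner end-vertices;
\item the terminals of the edges at $v$ lie on the bottom side of $R$, from left to right in the order of their inner end-vertices.
\end{itemize}

\begin{lemma}\label{lem:chain}
Let\/ $H$ be a chain from\/ $u$ to\/ $v$.
For any frame, rectangle\/ $R$ and terminals, the inner vertices of\/ $H$ and their incident edges have a drawing such that
\begin{enumerate}
\item the edges at\/ $u$ are horizontal segments and the edges at\/ $v$ are vertical segments, each starting at its terminal;
\item every inner vertex has an antenna ending on the top side of\/ $R$.
\end{enumerate}
Except for the terminals and the upper ends of the antennas, the drawing and the antennas lie in the interior of\/ $R$.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.95,font=\small]
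\fill[black!12] (-1,1) rectangle (.161,2.6);
\fill[black!12] (1,-1) rectangle (3.4,1);
\draw[black!40] (-1,-2)--(-1,2.6) (1,-2)--(1,2.6) (-2.4,-1)--(3.4,-1) (-2.4,1)--(3.4,1);
\draw (-2.4,-2) rectangle (3.4,2.6);
\draw[black!55] (0,0) circle (1);
\coordinate (w) at (.5,.4);
\draw[thick] (-2.4,.4)--(w)--(.5,-2);
\draw[thick] (w)--(-.397,.918)--(-.397,1.35);
\draw[thick] (w)--(.5,.866)--(1.45,.866);
\draw[thick] (w)--(1.45,.4);
\draw[thick] (w)--(.993,.115)--(1.45,.115);
\draw[thick] (w)--(.935,-.354)--(1.45,-.354);
\draw[thick] (-2.4,1.6)--(-.8,1.6) (-2.4,2.2)--(-.8,2.2);
\draw[thick] (2.3,-2)--(2.3,-.7) (2.9,-2)--(2.9,-.7);
\draw[thick,densely dotted] (w)--(.161,.987)--(.161,2.6);
\draw[thick,densely dotted] (2,.7)--(2,2.6) (2.7,.7)--(2.7,2.6);
\fill (w) circle (.06);
\node at (.27,.2) {$w$};
\node at (.36,1.2) {$q$};
\node at (-.35,1.9) {$R_1$};
\node at (2.4,0) {$R_2$};
\node at (-2.65,1.3) {$u$};
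\node at (1.7,-2.25) {$v$};
\end{tikzpicture}
\hspace{1.5em}
\begin{tikzpicture}[scale=.62,font=\small]
\filldraw[fill=black!12] (1,1) rectangle (5,5);
\draw[thick] (0,0)--(0,2)--(1.4,2);
\draw[thick] (0,0)--(-1.732,3)--(1.4,3);
\draw[thick] (0,0)--(2,0)--(2,1.4);
\draw[thick] (0,0)--(3,-1.732)--(3,1.4);
\fill (0,0) circle (.095);
\node at (-.35,-.35) {$r$};
\node at (3.2,3.2) {$R$};
\end{tikzpicture}
\caption{Left: the step of Lemma~\ref{lem:chain} for $s=4$, $a=2$, $b=5$, with the edge $wv$ present.
The central cell is $Q$, and antennas are dotted.
Right: the root in Lemma~\ref{lem:block} for $s=k=4$.}
\label{fig:step}
\end{figure}

\begin{proof}
We use induction on the number of inner vertices.
If there are none, there is nothing to draw.
Otherwise, let $w$ be the last inner vertex adjacent to $u$.
Let $H_1$ and $H_2$ be the chains induced by the vertices from $u$ to $w$ and from $w$ to $v$.
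Every edge other than $uv$ belongs to one of them, since an edge passing over $w$ would interleave with $uw$ or contradict the choice of $w$.
Let $a$ and $b$ be the degrees of $w$ in $H_1$ and $H_2$.
Then $a,b\geq 1$ and $a+b\leq 2s$.

\smallskip
\noindent\textit{The edges at $w$.}
The edges of $H_1$ will leave $w$ in the directions $d_1,\ldots,d_a$, and those of $H_2$ in the directions $d_{2s-b+1},\ldots,d_{2s}$.
The angle from $d_a$ clockwise to $d_{2s-b+1}$ is thus a gap.
Choose a vector $\delta$ pointing into it, in a free direction if there is one.
As $\delta$ lies strictly between left and down in clockwise order, it has a positive coordinate.
So there is a point $q$ on the unit circle with both coordinates positive and $\langle q,\delta\rangle>0$.
Put $w=q-\varepsilon\delta$, with $\varepsilon>0$ so small that $w$ lies inside the circle and has positive coordinates.
Let $p_i$ be the point where the ray from $w$ in direction $d_i$ meets the circle.

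The point $p_1$ lies in the open upper left quarter of the circle, $q$ in the open upper right quarter, and $p_{2s}$ in the open lower right quarter.
Since the rays from $w$ meet the circle in their clockwise order,
\begin{itemize}
\item $p_1,\ldots,p_a,q$ lie on the upper semicircle, from left to right;
\item $q,p_{2s-b+1},\ldots,p_{2s}$ lie on the right semicircle, from top to bottom.
\end{itemize}
Join $w$ to all these points by segments.
Continue left from $p_1$, up from $p_2,\ldots,p_a$ and $q$, and right from $p_{2s-b+1},\ldots,p_{2s}$, except that we continue down from $p_{2s}$ if $wv$ is an edge.
See Fig.~\ref{fig:step}.

These paths meet only at $w$.
Indeed, all continuations run outside the circle, and parallel ones lie on distinct lines.
The one going left lies to the left of all others, and the one going down lies below all others.
One going right misses those going up, because it starts either to the right of $q$ or on the lower semicircle.

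\smallskip
\noindent\textit{The recursion.}
Let $Q$ be the axis-parallel square circumscribed about the circle.
The terminal of $uw$ is the lowest on the left side of $R$.
If $wv$ is an edge, its terminal is the leftmost on the bottom side, because $v$ has no inner neighbor before $w$.
Translate the picture so that $w$ lies in the interior of $R$, level with the terminal of $uw$, and directly above the terminal of $wv$; if $wv$ is not an edge, let $w$ lie to the left of all bottom terminals instead.
Shrink the picture towards $w$ until $Q$ lies in the interior of $R$, below all other left terminals and to the left of all other bottom terminals.

The lines through the sides of $Q$ cut $R$ into nine cells.
The straight path through $p_1$ crosses the left cell to its terminal and forms the edge $uw$.
Likewise, the path through $p_{2s}$ crosses the bottom cell and forms $wv$, if that edge exists.
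The path through $q$ crosses the top cell and is the antenna of $w$.
Stop all other paths from $w$ where they leave $Q$.
Let $R_1$ be the part of the top cell to the left of the antenna, and let $R_2$ be the right cell.
Lead the remaining edges at $u$ horizontally across the top left cell, and the remaining edges at $v$ vertically across the bottom right cell.

Now $R_1$ is reached horizontally on its left side by paths from $u$, and vertically on its bottom side by paths from $w$.
The same holds for $R_2$, with $w$ and $v$ in place of $u$ and $w$.
Assign the paths from $w$ to its remaining edges in the order required of terminals.
By induction, we can draw $H_1$ in $R_1$ and $H_2$ in $R_2$, and by property~1 this adds no further bend to the paths already begun.
Finally, extend the antennas coming from $R_2$ up through the top right cell, which is empty.
\qed
\end{proof}

\begin{lemma}\label{lem:block}
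Let\/ $B$ be a\/ $2$-connected outerplanar graph of maximum degree at most\/ $2s$, with a root vertex\/ $r$ of degree\/ $k\leq 2s-2$.
Put\/ $a=\lfloor\frac{k}{2}\rfloor$ and\/ $b=\lceil\frac{k}{2}\rceil$.
For any frame, $B$ has a good drawing such that
\begin{enumerate}
\item the edges leave\/ $r$ in the directions\/ $d_{s-a+1},\ldots,d_{s+b}$, and the drawing lies in the closed cone at\/ $r$ swept clockwise from\/ $d_{s-a+1}$ to\/ $d_{s+b}$;
\item every other vertex has an unbounded antenna.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $1\leq a,b\leq s-1$.
Order the vertices other than $r$ along the Hamiltonian cycle of $B$, starting next to $r$.
Split $r$ into a first vertex $u$, adjacent to the first $a$ neighbors of $r$, and a last vertex $v$, adjacent to the other $b$.
Chords of the cycle do not interleave, and no edge at $u$ interleaves with an edge at $v$, so the result is a chain.

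Put $r$ at the origin and let $R=[1,s+1]^2$.
For $1\leq i\leq a$, go from $r$ in direction $d_{s+1-i}$ to the line $y=i+1$, and then right to $(1,i+1)$.
For $1\leq j\leq b$, go from $r$ in direction $d_{s+j}$ to the line $x=j+1$, and then up to $(j+1,1)$.
See Fig.~\ref{fig:step}.
The paths of either family are nested, and the line $y=x$ separates the two families, so the paths meet only at $r$.
Apply Lemma~\ref{lem:chain} with their ends as terminals, and extend the antennas up to infinity.
This gives a drawing of $B$ with property~2.
The cone contains both $R$ and the paths, so property~1 holds too.
The drawing is good, as witnessed by the antennas and, at $r$, by the complement of the cone.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:main}]
Components can be drawn side by side, so let $G$ be connected.
Its \emph{blocks} are its bridges and its maximal $2$-connected subgraphs.
Starting from a single vertex of degree at most $2\leq 2s-2$, we grow a connected subgraph $G'$ by adding whole blocks.
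We maintain a good drawing of $G'$ and the following property:
\begin{equation}\tag{$*$}
\text{each vertex of $G'$ has degree at most $2s-2$ in each undrawn block.}
\end{equation}
As long as $G'\ne G$, some undrawn block $B$ meets $G'$, necessarily in a single vertex $c$.
Let $k$ be the degree of $c$ in $B$.
Choose a gap of $c$ in the outer face.
It contains at least $k$ free directions, and we use the first $k$ of them in clockwise order.

\smallskip
\noindent\textit{Case 1: $B$ is $2$-connected.}
By $(*)$, Lemma~\ref{lem:block} applies with root $c$.
Choose the frame so that the edges at $c$ get the $k$ selected directions.
Near $c$, the cone lies in the gap.
So, after shrinking towards $c$, the drawing of $B$ lies in the outer face of $G'$, except for $c$.

\smallskip
\noindent\textit{Case 2: $B$ is a bridge $cc'$, and $c'$ has degree at most $2s-2$ in every block.}
Draw $cc'$ as a short segment in the selected direction.

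\smallskip
\noindent\textit{Case 3: $B$ is a bridge $cc'$, and $c'$ has degree $2s-1$ in a block $B'$.}
We add $B$ and $B'$ together.
The block $B'$ is $2$-connected and disjoint from $G'$.
It has a vertex $r$ of degree $2$ in $B'$, and $r\ne c'$ because $2s-1\geq 3$.
Let $d$ be the selected direction.
Draw $B'$ by Lemma~\ref{lem:block} with root $r$, in the frame with $d_s=-d$.
One direction is free at $c'$, so the antenna of $c'$ consists of a segment with slope in $S$ and a ray in direction $-d$.
Take a short segment $cp$ leaving $c$ in direction $d$ into the outer face of $G'$.
Translate the drawing of $B'$ so that the ray starts at $p$.
Shrink it towards $p$ until $B'$ and the first segment of the antenna lie in a disc around $p$ that avoids $G'$.
The ray passes through $c$, and the part of the antenna from $c'$ to $c$ becomes the edge $cc'$.

\smallskip
In each case, the added part has a good drawing and lies, except for $c$, in the outer face of $G'$.
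Conversely, the edges of $G'$ at $c$ start in the outer face of the added part: in Case~1 they leave $c$ outside the cone, and otherwise $c$ is a leaf of the added part.
Being connected, $G'$ lies in that face except for $c$.
Every cycle of the union belongs to one of the two parts, so the new outer face is the intersection of their outer faces.
Hence every vertex other than $c$ keeps a gap in the outer face.
At $c$, the portion of the old gap that follows the $k$ selected directions is such a gap.
Thus the new drawing is good.

Property $(*)$ persists, by assumption in Case~2, and because every new vertex has at least two drawn edges in Cases~1 and~3.
The process therefore ends with a good, and hence outerplanar, drawing of $G$.
\qed
\end{proof}

\end{document}
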